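# Magnetization of Disordered Ballistic Billiards: Exact Results and Anomalous Power Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the orbital susceptibility that a ballistic quantum dot owes to trajectories with many impurity collisions. For a square, Braun, Gefen and Montambaux estimated it and found no dependence on the mean free path $l$. Within their semiclassical framework we solve the square and the equilateral triangle exactly, for every $l$ and every scattering cross-section. We then prove that these are the only regular polygons whose susceptibility saturates at large $l$. For every regular $n$-gon with $n\ge5$ it lies between two powers of $l$ with exponents strictly between 0 and 1, and the lower exponent is at least $(n-6)/(n-2)$. For a smooth dot of positive curvature it is linear in $l$.

## I. INTRODUCTION

An ensemble of isolated mesoscopic dots has a paramagnetic response that can far exceed the Landau diamagnetism. It has been measured in arrays of ballistic squares [1]. For non-interacting electrons at fixed particle number it is given by [2]

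$$\chi(H)=-\frac{\Delta}{2}\,\frac{\partial^2}{\partial H^2}\langle\delta N^2\rangle ,\tag{1}$$

where $\Delta$ is the level spacing and $\langle\delta N^2\rangle$ is the variance of the number of levels below the Fermi energy.

One part of this variance comes from the short periodic orbits of the clean billiard and is damped by disorder [3]. Our subject is the other part, which comes from long trajectories that meet many impurities. When the level broadening $\gamma$ satisfies $\Delta\lesssim\gamma\ll\hbar v_F/l$, it gives

$$\chi(0)=\alpha\,\frac{\Delta}{\gamma}\,|\chi_L|\,k_FL .\tag{2}$$

Here $L^2$ is the area of the dot and $\chi_L=-e^2L^2/24\pi m_ec^2$ is the Landau susceptibility of spinless electrons.

Braun, Gefen and Montambaux (BGM) [4] obtained $\alpha=1536\sqrt2/\pi^8\simeq0.229$ for a square with $l\gg L$, independently of $l$. They assumed isotropic scattering, gave all flights the same length, treated successive flights as independent, and kept one harmonic of the vector potential. McCann and Richter [5] treated the square numerically for white-noise disorder and found a weak dependence on $l$. For chaotic dots they assumed Gaussian area statistics and obtained similar behavior. They suggested that the clean geometry may matter little once trajectories are multiply scattered. To our knowledge neither an exact solution for the square nor a result for non-integrable polygons has been given.

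In Section II we express $\alpha$ through the Boltzmann equation and compare it with a correlation function of the clean billiard. In Section III we remove the approximations just listed and find, for the square,

$$\alpha=\frac{6144}{\pi^8}\sum_{j,k\ \mathrm{odd}>0}\frac{y\big(\pi\sqrt{j^2+k^2}/L\big)}{j^2k^2(j^2+k^2)^{3/2}} .\tag{3}$$

The function $y(q)$ is an explicit continued fraction, equal to $ql/(1+\sqrt{1+q^2l^2})$ for isotropic scattering. The BGM value is the first term of this series at $l=\infty$.

Section IV contains our main result. For every regular $n$-gon with $n\ge5$, every fixed normalized cross-section and all $l\ge L$,

$$c\,(l/L)^{\eta_n}\le\alpha\le K\,(l/L)^{\eta_n'},\qquad 0<\eta_n\le\eta_n'<1,\qquad \eta_n\ge\frac{n-6}{n-2},\tag{4}$$

with positive constants $c$ and $K$. Independence of disorder therefore fails already for the pentagon and the hexagon. Section V discusses the range of validity.

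Several tools are borrowed. Relating a dephasing rate to the phase variance along classical paths goes back to work on superconducting particles and thin films [6]. Power-law deviations of ergodic integrals on flat surfaces were found by Zorich and Forni [7], and anomalous transport has been seen numerically in other polygonal billiards [8]. The lower bounds of Ref. [7] concern almost every surface, and they require a non-vanishing coupling to the observable. Here both the surface and the observable are prescribed, so the coupling has to be established.

## II. SEMI-CLASSICAL ANALYSIS: THE CASE OF A CONVEX DOT

Consider a convex dot with piecewise smooth, specular walls. An electron has position $\mathbf r$ and unit direction $\mathbf v$. Impurities turn it through an angle $\theta$ at a rate $W(\theta)$ per unit length, where $W\ge0$ is an even function with $\int W d\theta=1/l$. The $k$-th angular harmonic relaxes at the rate

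$$\nu_k=\int W(\theta)(1-\cos k\theta)\,d\theta ,\qquad \nu_1=1/l_{tr}.\tag{5}$$

Unless stated otherwise, $lW$ is held fixed as $l$ varies. Then $l\nu_k\to1$ as $k\to\infty$, and $c\le l\nu_k\le2$ for $k\neq0$. From now on $c$ and $K$ denote positive constants that depend only on the shape of the dot and on $lW$. They may change from line to line, and in inequalities we set $L=1$.

Let $-\nabla^2\psi=1$, with $\psi=0$ on the walls. We use the gauge $\mathbf A=H\mathbf a$ with $\mathbf a=(\partial_y\psi,-\partial_x\psi)$. A trajectory of length $s$ accumulates the area $\mathcal A(s)=\int_0^sf\,ds'$, where $f=\mathbf a\cdot\mathbf v$. The field-dependent part of the variance is [4,9]

$$\langle\delta N^2\rangle_H=\frac1{\pi^2}\int_0^\infty\frac{dt}{t}\Big(1-\cos\frac{Et}{\hbar}\Big)e^{-\gamma t/\hbar}\Big\langle\cos\frac{4\pi H\mathcal A(v_Ft)}{\phi_0}\Big\rangle .\tag{6}$$

As in BGM, $E=\hbar v_F/l$, and the average is over all trajectories with uniform initial conditions. Equations (1) and (6) are our physical input. No further approximation is made.

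The average is governed by the Boltzmann operator $\mathcal L=X+I$. Here $X=\mathbf v\cdot\nabla$, with specular reflection, is skew-adjoint, and $I$ multiplies the $k$-th harmonic by $\nu_k$. Scalar products are phase-space averages.

We first show that $\mathcal L$ is invertible on functions of zero mean. Let $\mathcal Lu=F$ and write $u=\rho(\mathbf r)+u_\perp$, where $\rho$ is the angular average. Then

$$\langle F,u\rangle=\langle u,Iu\rangle\ge c\,\|u_\perp\|^2/l .\tag{7}$$

To control $\rho$ we use a standard device of kinetic theory [10]. Solve $-\nabla^2\varphi=\rho$ with Neumann conditions, and put $w=\mathbf v\cdot\nabla\varphi$, which obeys the specular condition. In a convex domain the Hessian of $\varphi$ has $L^2$ norm at most $\|\nabla^2\varphi\|$ [11]. Hence $\|Xw\|\le\|\rho\|$ and $\|w\|\le K\|\rho\|$. Testing the equation against $w$ gives

$$\tfrac12\|\rho\|^2=\langle F,w\rangle+\langle u_\perp,Xw\rangle-\nu_1\langle u_\perp,w\rangle .\tag{8}$$

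Equations (7) and (8) bound $\|u\|$ by an $l$-dependent multiple of $\|F\|$. The same holds for the adjoint $-X+I$, so $\mathcal L$ is invertible.

Now define

$$u=\mathcal L^{-1}f,\qquad \mathcal D=\langle f,u\rangle .$$

Since $\mathbf a$ is divergence-free and tangent to the walls, $\langle f,w\rangle=0$. For $l\ge L$, eqs. (7) and (8) therefore give

$$\|u\|^2\le K\,l\,\mathcal D .\tag{9}$$

The function $u^*(\mathbf r,\mathbf v)=-u(\mathbf r,-\mathbf v)$ solves the adjoint equation. Integrating by parts,

$$\langle\mathcal A(s)^2\rangle=2\int_0^s(s-s')\langle f,e^{-s'\mathcal L}f\rangle\,ds'=2\mathcal Ds-2\langle u^*,(1-e^{-s\mathcal L})u\rangle .$$

The last term is at most $4\|u\|^2$ in modulus. Insertion into eqs. (1) and (6) yields $\chi(0)\simeq16\Delta\hbar v_F\mathcal D/\gamma\phi_0^2$ as $\gamma\to0$. This is eq. (2) with

$$\alpha=\frac{96}{\pi}\,\frac{\mathcal D}{L^3}.\tag{10}$$

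By eq. (9), the relative correction is $O(\varepsilon\ln\varepsilon^{-1})$ with $\varepsilon=\gamma l/\hbar v_F$, uniformly in $l\ge L$.

We next compare $\mathcal D$ with a property of the clean billiard. Let $\mu$ be the power spectrum of $f$ under the clean motion. With $u_0=(1/l+X)^{-1}f$, put

$$\mathcal D_0(l)=\langle f,u_0\rangle=\frac{\|u_0\|^2}{l}=\int\frac{l\,d\mu(p)}{1+l^2p^2}.\tag{11}$$

We have $(1/l+X)u=f+(1/l-I)u$, and $\|1/l-I\|\le1/l$. It follows that $\|u-u_0\|\le\|u\|$, so $\mathcal D_0\le K\mathcal D$ by eq. (9). Testing the same identity against $(1/l-X)^{-1}f$, whose norm is $\|u_0\|$, gives

$$\mathcal D\le\mathcal D_0+\|u_0\|\,\|u\|/l\le\mathcal D_0+K\sqrt{\mathcal D_0\mathcal D}.$$

We conclude that

$$c\,\mathcal D_0(l)\le\mathcal D\le K\,\mathcal D_0(l)\qquad(l\ge L).\tag{12}$$

The ratio $\mathcal D_0(l)/l$ is non-increasing. It tends to $\mu(\{0\})$, the mean square of the time average of $f$. For a sufficiently smooth wall of positive curvature, a set of trajectories of positive measure is tangent to convex caustics [12]. On these the angular momentum about a point inside the caustic keeps its sign and stays away from zero. Since $2f$ differs from that angular momentum by a total derivative, $\mu(\{0\})>0$. For all such dots $\alpha$ is therefore bounded above and below by multiples of $l/L$.

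## III. SQUARE AND TRIANGULAR GEOMETRIES

Repeated reflection of a square or an equilateral triangle tiles the plane with a staggered field $B=\pm1$. By uniqueness, the periodic solution of $\mathcal Lu=f$ in this extended zone has the reflection symmetries, so it is the solution in the dot.

Each Fourier component $\mathbf a_{\mathbf q}$ is normal to $\mathbf q$ and has modulus $|B_{\mathbf q}|/q$. With the angle $\vartheta$ measured from $\mathbf q$, we must solve $(iq\cos\vartheta+I)u=\sin\vartheta$. The source is odd in $\vartheta$, so the density is not excited. Writing $u=\sum_{k\ge1}u_k\sin k\vartheta$, we obtain

$$\nu_ku_k+\tfrac{iq}{2}(u_{k-1}+u_{k+1})=\delta_{k1},$$

where the term $u_{k-1}$ is absent for $k=1$. The decaying solution is $u_1=2y_1/q$ and $u_k=-iy_ku_{k-1}$, with

$$y_k=\frac1{\epsilon_k+y_{k+1}},\qquad\epsilon_k=\frac{2\nu_k}{q}.\tag{13}$$

This continued fraction is known from the nonlocal conductivity of an electron gas [13]. It converges because the $\epsilon_k$ are bounded below. Setting $y(q)=y_1$, we find

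$$\mathcal D=\sum_{\mathbf q}\frac{|B_{\mathbf q}|^2}{q^3}\,y(q).\tag{14}$$

For the square, the modes with $q=\pi\sqrt{j^2+k^2}/L$ and $j,k$ odd carry the weight $64/\pi^4j^2k^2$. This proves eq. (3). For isotropic scattering all $\epsilon_k$ equal $2/ql$, and eq. (13) gives the closed form quoted there.

For the triangle of height $h=3^{1/4}L$, let $d_i$ be the signed distances to the three sides. Then $B=2\sum_i(\frac12-\{d_i/h\})$, where the braces denote the fractional part. The modes with $q=2\pi k/h$ carry the weight $6/\pi^2k^2$, so

$$\alpha=\frac{72\cdot3^{3/4}}{\pi^6}\sum_{k\ge1}\frac{y(2\pi k/h)}{k^5}.\tag{15}$$

We now show that $y\to1$ in the ballistic limit, whatever the cross-section. Define $\beta_k$ by $\sinh\beta_k=\epsilon_k/2$, and let

$$s(y,\beta)=\frac{y-e^{-\beta}}{y+e^{\beta}} .$$

For $y,\beta>0$ one checks that $|s|<1$ and $|\partial s/\partial\beta|\le2$. Equation (13) becomes $s(y_k,\beta_k)=-e^{-2\beta_k}s(y_{k+1},\beta_k)$. Since $2|\beta_{k+1}-\beta_k|\le|\epsilon_{k+1}-\epsilon_k|$, iteration gives, for every $N$,

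$$|s(y_1,\beta_1)|\le\exp\Big(-2\sum_{k<N}\beta_k\Big)+\sum_{k<N}|\epsilon_{k+1}-\epsilon_k| .\tag{16}$$

First fix $lW$, take $N\simeq Mql$, and let $ql\to\infty$. As $l\nu_k\to1$, the first term tends to $e^{-2M}$ and the second to zero. Since $M$ is arbitrary, $y\to1$.

The limit is also uniform over all cross-sections with non-decreasing $\nu_k$, under the sole condition $ql_{tr}\to\infty$. To see this, fix $\delta>0$ and let $N$ be the last index with $\epsilon_N\le\delta$. If there is no last index, let $N\to\infty$. The second term of eq. (16) is at most $\delta$. Equation (5) implies $\nu_{jk}\le j^2\nu_k$. Hence $(N+1)^2\ge\delta/\epsilon_1\to\infty$, and $\epsilon_k>\delta/4$ for $k\ge(N+1)/2$. The first term thus tends to zero, and $\delta$ is arbitrary.

In both cases the convergence is uniform over the wave numbers in eq. (14), and

$$\alpha_{\rm square}\to\frac{6144}{\pi^8}\sum_{j,k\ \mathrm{odd}>0}\frac{(j^2+k^2)^{-3/2}}{j^2k^2}\simeq0.234,\qquad
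\alpha_{\rm triangle}\to\frac{72\cdot3^{3/4}\zeta(5)}{\pi^6}\simeq0.177 .\tag{17}$$

For non-decreasing $\nu_k$, the plateau is reached once $l_{tr}\gg L$, even if $l<L$. This confirms a remark of BGM on the role of $l_{tr}$. In the opposite limit $y\simeq ql_{tr}/2$, and eq. (14) reduces to the diffusive result $\mathcal D=\frac12l_{tr}\langle\mathbf a^2\rangle$.

## IV. REGULAR POLYGONAL GEOMETRIES

Let $P$ be a regular $n$-gon with $n\ge5$, centered at the origin. By eqs. (10) and (12), it suffices to prove eq. (4) for $\mathcal D_0$. We bound $\mathcal D_0$ from below by a sum over periodic orbits, show that this sum grows as a power of $l$, and then derive the upper bound.

**The extended zone.** The mirror image of $P$ in any side is a translate of $-P$. We therefore glue each side of $P$, by translation, to the corresponding side of $-P$. The result is a closed flat surface $S$ of genus at least 2, with conical points at the vertices.

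The function $\psi$ extends to $S$ as an odd function, and the one-form $a=\mathbf a\cdot d\mathbf r$ satisfies $da=\pm dA$. A billiard trajectory becomes a straight line on $S$ with the same values of $f$. Using $L^2(S)$ norms from now on, we have

$$\mathcal D_0(l)=\frac1{2l}\int\frac{d\theta}{2\pi}\|u_\theta\|^2,\qquad(1/l+X_\theta)u_\theta=f_\theta ,\tag{18}$$

where $\theta$ is the direction of motion.

We use two results of Veech on this surface [14].

- **(V1)** The linear parts of the orientation-preserving affine automorphisms $\phi$ of $S$ form a lattice in $SL(2,\mathbb R)$.
- **(V2)** The directions of closed lines are those fixed by the parabolic elements, and they form finitely many classes, one for each cusp. In each such direction $S$ is a finite union of cylinders, and some automorphism $T$ shears each of these cylinders by a positive whole number of turns.

A cylinder $C$ is a maximal family of parallel closed lines. Let $V_C\in\mathbb C$ be its period, $\ell_C=|V_C|$ its length and $w_C$ its width. Automorphisms preserve area, and there are finitely many classes of cylinders. Hence $c\le\ell_Cw_C\le K$ and $\ell_C\ge c$. For the same reason, at most $K$ cylinders share a direction, and their lengths are comparable.

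A closed line not parallel to $C$ must cross some cylinder parallel to $C$. This implies

$$|V_C\times V_{C'}|\ge c\quad\text{unless $C$ and $C'$ are parallel.}\tag{19}$$

Periods in consecutive directions span disjoint triangles. A symmetric convex region of area $A$ thus contains at most $K(1+A)$ periods. In particular, at most $KR^2$ cylinders have $\ell_C\le R$.

**The sum over periodic orbits.** Fix a smooth symmetric bump $h\ge0$ of unit integral, supported in $(0,1)$. With $y$ the transverse coordinate in $C$, set

$$h_C=h(y/w_C)/w_C,\qquad\beta_C=h_C\,dy,\qquad\Phi_C=\int_Sa\wedge\beta_C .$$

The number $\Phi_C$ is the area accumulated in one period, averaged over the family. Automorphisms act by $\phi_*\beta_C=\pm\beta_{\phi C}$.

Let $\theta$ make a small angle $\epsilon$ with $C$. The transverse component of $\mathbf a$ is a derivative along $C$, so $\int f_\theta h_C\,dA=\Phi_C\cos\epsilon$. Also $\|h_C\|\le K\ell_C$ and $\|X_\theta h_C\|\le K|\epsilon|\ell_C^2$. Testing eq. (18) against $h_C$ gives

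$$\|u_\theta\|\ge c\,l\,|\Phi_C|/\ell_C\qquad\text{for }|\epsilon|\le c_0/(l\,\ell_C).$$

If $c_0$ is small, eq. (19) shows that these angular windows are disjoint for non-parallel cylinders with $\ell_C\le l$. Integrating over them, we obtain

$$\mathcal D_0(l)\ge c\,G(l),\qquad G(l)=\sum_{\ell_C\le l}\frac{\Phi_C^2}{\ell_C^3}.\tag{20}$$

**An almost linear relation between the areas.** The segment joining the midpoints of two adjacent sides of $P$ continues through $-P$ to a closed line. These lines generate the homology of $S$. Indeed, $S$ without its vertices retracts onto the graph that joins the two centers through the $n$ sides. We may therefore choose cylinders $C_i$ whose forms $\beta_i$ are a basis of $H^1(S)$.

For each $\phi$, define a linear functional on $H^1(S)$ by $\Lambda_\phi[\beta_i]=\int a\wedge\phi_*\beta_i=\pm\Phi_{\phi C_i}$. Then every closed, square-integrable form $\omega$ obeys

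$$\Big|\int a\wedge\phi_*\omega-\Lambda_\phi[\omega]\Big|\le K\|\omega\|,\tag{21}$$

with $K$ independent of $\phi$. To prove this, write $\omega=\sum_ic_i\beta_i+dU$. The $|c_i|$ are at most $K\|\omega\|$, and by the Poincaré inequality we may take $\|U\|\le K\|\omega\|$. The difference in eq. (21) equals $\int(U\circ\phi^{-1})\,da$. Its modulus is at most $\int|U|\,dA$, because $\phi$ preserves area.

**Growth of the areas.** Put

$$b=\frac2{n-2},\qquad\lambda=1-b=\frac{n-4}{n-2}.$$

We shall show that orbits of length $R$ accumulate areas of at least order $R^\lambda$ in mean square. The number $\lambda$ is known as the second Lyapunov exponent of $S$, and the form $\omega_z$ below belongs to the second step of its Weierstrass filtration [15]. The use of subharmonicity follows Kontsevich and Forni [7]. We derive what we need directly.

Let $\zeta$ be the flat complex coordinate. For $|z|<1$, the coordinate $\zeta_z=\zeta+z\bar\zeta$ defines a new complex structure. The quotient $\Sigma$ of $S$ by $\mathbf r\to-\mathbf r$ is a sphere: it is $P$ with each side folded at its midpoint. All the vertices become one point of angle $(n-2)\pi$. With $\zeta$ measured from that point, $\zeta_z^{-b}=\zeta^{-b}(1+z\bar\zeta/\zeta)^{-b}$ is single-valued near it and has a simple pole there.

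Let $x_z$ be the unique function on $\Sigma$ that is meromorphic in $\zeta_z$, has this pole and no other, and has zero mean. To estimate it, write $x_z=\kappa\,\zeta_z^{-b}+g$, where $\kappa$ is a fixed cutoff equal to 1 near the vertex. Then

$$(\bar\partial-z\partial)g=-\zeta_z^{-b}(\bar\partial-z\partial)\kappa .$$

On a sphere $\bar\partial$ is invertible modulo constants, and $\|\partial g\|=\|\bar\partial g\|$. The equation is therefore solved by a geometric series in $z\,\partial\bar\partial^{-1}$. It follows that $x_z$ is holomorphic in $z$ as an element of $L^2$, and that $\|x_z\|\le K(1-|z|)^{-1-b}$.

The form $\omega_z=x_z\,d\zeta_z$ is square-integrable because $b<1$. It is thus holomorphic for the structure $z$ on all of $S$, and hence closed. Since $a=2i\,\partial\psi\,d\zeta-i\,d\psi$, the holomorphic function

$$\sigma(z)=\int_Sa\wedge\omega_z=4z\int_Sx_z\,\partial\psi\,dA$$

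has $\sigma'(0)=-8\int_P\psi\,x_0'\,dA$. The integration by parts is allowed because $\psi$ vanishes at least linearly at the walls and $b<1$.

We claim that $\sigma'(0)\ne0$. Measure $\zeta$ from the center of $P$, with the midpoint of a side on the positive axis. Up to a nonzero factor, $x_0$ is the inverse $\xi(\zeta)$ of the Schwarz–Christoffel map $\zeta\propto\int_0^\xi(1-t^n)^{-1/2}dt$. It sends $P$ onto the plane slit along the rays $\xi^n\in[1,\infty)$. The derivative $\xi'$ is a positive multiple of $\sqrt{1-\xi^n}$, so it has positive real part in $P$. As $\psi>0$ there, the claim follows.

Let a bar denote the average over a circle $|z|=r\ge\frac12$. Jensen's inequality for $\sigma(z)/z$ gives

$$\overline{\ln|\sigma|}\ge-K .\tag{22}$$

We now bound $\sigma$ in terms of the areas. An automorphism sends $z_0$ to the point $z$ defined by $\phi_*d\zeta_{z_0}=J\,d\zeta_z$. Conservation of area gives $|J|^2=(1-|z_0|^2)/(1-|z|^2)$. The length

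$$\ell_z(C)=\frac{|V_C+z\bar V_C|}{\sqrt{1-|z|^2}}$$

satisfies $\ell_z(\phi C)=\ell_{z_0}(C)$.

The hyperelliptic involution $\mathbf r\to-\mathbf r$ is unique in genus at least 2, so $\phi$ commutes with it. By uniqueness of $x_z$, the function $x_{z_0}\circ\phi^{-1}$ equals $x_z$ times a constant of modulus $|J|^{-b}$. Hence $\phi_*\omega_{z_0}$ equals $\omega_z$ times a constant of modulus $|J|^{\lambda}$.

By (V1) and (V2), this action has a fundamental domain made of a compact set and finitely many cusps. Each cusp approaches a boundary point $-V_C/\bar V_C$ non-tangentially. Given $z$, choose $z_0$ in this domain and the corresponding $\phi$, and put

$$R=(1-|z|^2)^{-1/2},\qquad m=(1-|z_0|^2)^{-1},\qquad\Phi^*=\max_i|\Phi_{\phi C_i}| .$$

Applying eq. (21) to $\omega_{z_0}$, we find

$$|\sigma(z)|\le K R^{-\lambda}m^3(1+\Phi^*),\qquad\ell_z(\phi C_i)\le Km^{1/2}.\tag{23}$$

The shape of the cusps also shows that some cylinder has $\ell_z(C)\le Km^{-1/2}$. If $\vartheta$ is the angle between $z$ and $-V_C/\bar V_C$, then

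$$\ell_z(C)\ge c\,(\ell_C/R+\ell_CR|\vartheta|).\tag{24}$$

Thus $m>M$ requires a cylinder with $\ell_C\le KRM^{-1/2}$ and $|\vartheta|\le KM^{-1/2}/\ell_CR$. Summing over cylinders with the quadratic bound on their number, we obtain, on every circle,

$$\mathrm{Prob}(m>M)\le K/M .\tag{25}$$

In particular $\overline{\ln m}\le K$. Equations (22) and (23) now give

$$\overline{\ln(1+\Phi^*)}\ge\lambda\ln R-K .\tag{26}$$

Since $\lambda>0$, the areas $\Phi_C$ are unbounded.

By concavity of the logarithm, eq. (26) also implies $\overline{m^{-3}(1+\Phi^*)^2}\ge cR^{2\lambda}$. The second part of eq. (23) gives

$$m^{-3}\Phi^{*2}\le K\sum_C\Phi_C^2\min\big(1,\ell_z(C)^{-6}\big).$$

By eq. (24), the circle average of this minimum is at most $K(\ell_CR)^{-1}\min(1,(R/\ell_C)^5)$. Grouping the cylinders dyadically by length, we get

$$cR^{2\lambda}\le1+KR\sum_{k\ge0}8^{-k}G(2^kR)\le1+KR\,\mathcal D_0(R).$$

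The last step uses eq. (20) and $\mathcal D_0(2^kR)\le2^k\mathcal D_0(R)$. We have proved

$$\mathcal D_0(l)\ge c\,l^{2\lambda-1}=c\,l^{(n-6)/(n-2)}.\tag{27}$$

**A positive exponent for every $n\ge5$.** Equation (27) gives no growth for $n=5,6$. For these we use orbits that wind $k$ times around a given family before they close.

Every cylinder can be written $C=\phi C^*$, with $C^*$ in a finite list. Let $T$ be the shear of (V2) along $C^*$. After composing $\phi$ with a power of $T$, we may assume that its linear part has norm at most $K\ell_C$.

Let $\beta^{(j)}$ be the forms of the cylinders parallel to $C^*$, and $t_j>0$ their numbers of turns. On cohomology $T_*=1+N$, where

$$N\omega=\pm\sum_jt_j\Big(\int\beta^{(j)}\wedge\omega\Big)\beta^{(j)},\qquad N^2=0 .$$

Suppose a real functional $\Lambda$ vanishes on the image of $N$. The intersection form is non-degenerate, so $\sum_jt_j\Lambda[\beta^{(j)}]\,\beta^{(j)}=0$ in cohomology. Applying $\Lambda$ once more shows that every $\Lambda[\beta^{(j)}]$ is zero. Hence $[\beta_{C^*}]$ lies in the image of $N$. By eq. (21), there is then an index $i$ with

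$$|\Lambda_\phi N[\beta_i]|\ge c|\Phi_C|-K .$$

Consider the cylinders $C_{(k)}=\phi T^kC_i$ with $k\neq0$. Since $\|T^k_*\beta_i\|\le K|k|$, eq. (21) gives

$$\pm\Phi_{C_{(k)}}=\Lambda_\phi[\beta_i]+k\,\Lambda_\phi N[\beta_i]+O(|k|).$$

Choose the sign of $k$ so that the first two terms add. There is then a threshold $\Phi_0>0$ such that

$$|\Phi_C|\ge\Phi_0\quad\text{implies}\quad|\Phi_{C_{(k)}}|\ge c|k|\,|\Phi_C| .$$

For $\Phi_0$ large enough we also have $N[\beta_i]\ne0$, so $C_i$ is not parallel to $C^*$. The period of $C_{(k)}$ is $V_{\phi C_i}+k\,d\,V_C$, where $d\ne0$ belongs to a finite set. For $|k|\ge k_0$, with $k_0$ a large constant, we therefore have

$$c|k|\ell_C\le\ell_{C_{(k)}}\le K|k|\ell_C,\qquad|V_{C_{(k)}}\times V_C|\le K,\qquad|\Phi_{C_{(k)}}|\ge\Phi_0 .$$

For a given $C_{(k)}$, these inequalities confine $V_C$ to a rectangle of bounded area. Each cylinder thus arises from at most $K$ pairs $(C,k)$.

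Let $G_*$ be the sum $G$ restricted to $|\Phi_C|\ge\Phi_0$. Summing over $k_0\le|k|\le M$, we obtain

$$G_*(KMR)\ge c\sum_{k=k_0}^M\frac{k^2}{k^3}\,G_*(R)\ge c\ln(M/k_0)\,G_*(R).\tag{28}$$

Fix $M$ so that the factor on the right is at least 2. The areas are unbounded, so $G_*(R)>0$ for some $R$. Iterating eq. (28) gives $G(l)\ge c\,l^{\eta}$ at large $l$, with $\eta=\ln2/\ln(KM)>0$. Together with eqs. (20) and (27), this proves the lower bound in eq. (4).

**The upper bound.** Here we adapt the strategy of Athreya and Forni [16] to the average over directions. Fix $\theta$. Deform $S$ by contracting the direction $\theta$ by $e^{-t}$ and stretching its normal by $e^t$, which corresponds to $z=-e^{2i\theta}\tanh t$. Let $\|\cdot\|_t$ be the resulting norm on one-forms. The Hodge norm of a class is the least norm of a representative.

We use two further results.

- **(H1)** Let a class have zero intersection with $dx$ and $dy$. The logarithmic derivative of its Hodge norm is bounded by a continuous function of the deformed surface, which is everywhere strictly less than 1 [7].
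- **(H2)** There is a compact set of surfaces with the following property. The time $\tau_t$ spent in it during $[0,t]$ is at least $t/2$, except for a set of directions of measure at most $Ke^{-ct}$ [17].

By (H1), the logarithmic derivative is at most $1-\delta$ on that compact set, for some $0<\delta\le\frac12$. Put $E_s=e^{s-\delta\tau_s}$ and $t=\lceil\ln l\rceil$. Let $m_*$ be the largest value of $m$ at the times $s=0,1,\dots,t$. The automorphism $\phi$ is an isometry from the metric $z_0$ to the metric $z$. The Poincaré constant at these times is therefore at most $Q=Km_*^{1/2}$.

At each such time, decompose $a=dg_s+h_s+p_s$ into exact, harmonic and coexact parts, with $g_s$ of zero mean. Initially $g_0=h_0=0$. Since $da=\pm dA$, we have $\|p_s\|_s\le KQ$.

The constant forms $dx$ and $dy$ are harmonic at all times, and $\int a\wedge dx=\int a\wedge dy=0$. Hence (H1) applies to the class of $h_s$. The class of $h_{s+1}-h_s$ is represented by $p_s-p_{s+1}$, and consecutive norms differ by at most a factor $e$. Thus

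$$\|h_{s+1}\|_{s+1}\le\frac{E_{s+1}}{E_s}\|h_s\|_s+KQ .$$

Because $E_{s+1}/E_s\ge e^{1/2}$, this gives $\|h_s\|_s\le KQE_s$. The Poincaré inequality then yields $\|g_{s+1}-g_s\|\le KQ^2E_s$, and so $\|g_t\|\le KQ^2E_t$. Moreover,

$$\|f_\theta-X_\theta g_t\|\le e^{-t}\|h_t+p_t\|_t\le KQe^{-t}E_t .$$

Equation (18) now gives

$$\|u_\theta\|\le l\,\|f_\theta-X_\theta g_t\|+\|g_t\|\le K\,m_*\,l\,e^{-\delta\tau_t}.\tag{29}$$

If $\tau_t\ge t/2$ and $m_*\le l^{\delta/4}$, this is at most $Kl^{1-\delta/4}$. By (H2) and eq. (25), the remaining directions have measure at most $Kl^{-c}$. For them we use the trivial bound $\|u_\theta\|\le Kl$. Hence $\mathcal D_0\le Kl^{\eta'}$ with $\eta'<1$, which completes the proof of eq. (4).

## V. CONCLUSION

The long-trajectory susceptibility of a ballistic dot depends on the clean geometry even though each trajectory is scattered many times. It saturates with $l$ for the square and the equilateral triangle, and it grows linearly for smooth dots of positive curvature. For all other regular polygons its growth lies between two fractional powers of $l$. The reason is visible in eq. (20): in these polygons long periodic orbits accumulate unbounded areas, and the sum over them diverges. The exponents in eq. (4) tend to 1 as the polygon approaches a circle.

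For the square, the exact plateau is only about 2% above the BGM estimate, but the approach to it is slow. In the range $l\simeq L$ to $2L$ quoted for the experiment [1], eq. (3) with isotropic scattering gives $\alpha\simeq0.19$ to $0.21$. This does not by itself describe that experiment. There $\gamma l/\hbar v_F$ is not small, and the short-orbit term is believed to dominate [5]. A more direct test would compare squares and hexagons as the mean free path is increased.

Our results concern non-interacting electrons at zero field, within eq. (6). The limit $k_FL\to\infty$ is taken before $l/L\to\infty$. At finite $k_FL$ we expect diffraction at the corners to cut off the growth in eq. (4). We have bounded the anomalous exponent from both sides, but we have not computed it or shown that a single limiting exponent exists.

## References

[1] L. P. Lévy, D. H. Reich, L. Pfeiffer and K. West, Physica B **189**, 204 (1993).

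[2] A. Schmid, Phys. Rev. Lett. **66**, 80 (1991); F. von Oppen and E. K. Riedel, *ibid.* 84; B. L. Altshuler, Y. Gefen and Y. Imry, *ibid.* 88.

[3] K. Richter, D. Ullmo and R. A. Jalabert, Phys. Rep. **276**, 1 (1996); J. Math. Phys. **37**, 5087 (1996).

[4] D. Braun, Y. Gefen and G. Montambaux, *Magnetization of Disordered Ballistic Quantum Billards*, arXiv preprint (May 1994); Y. Gefen, D. Braun and G. Montambaux, Phys. Rev. Lett. **73**, 154 (1994).

[5] E. McCann and K. Richter, arXiv:cond-mat/9806219; Phys. Rev. B **59**, 13026 (1999).

[6] P. G. de Gennes and M. Tinkham, Physics **1**, 107 (1964); C. W. J. Beenakker and H. van Houten, Phys. Rev. B **38**, 3232 (1988).

[7] A. Zorich, Ergodic Theory Dynam. Systems **17**, 1477 (1997); M. Kontsevich and A. Zorich, arXiv:hep-th/9701164; G. Forni, Ann. of Math. **155**, 1 (2002), in particular Section 2 for (H1).

[8] D. P. Sanders and H. Larralde, arXiv:cond-mat/0510654; L. Rebuzzini and R. Artuso, arXiv:1009.1019.

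[9] N. Argaman, Y. Imry and U. Smilansky, Phys. Rev. B **47**, 4440 (1993).

[10] J. Dolbeault, C. Mouhot and C. Schmeiser, Trans. Amer. Math. Soc. **367**, 3807 (2015).

[11] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985), Chapter 3.

[12] V. F. Lazutkin, Math. USSR Izv. **7**, 185 (1973).

[13] K. G. Nazaryan and L. Levitov, arXiv:2111.09878.

[14] W. A. Veech, Invent. Math. **97**, 553 (1989). See also Ya. B. Vorobets, Russian Math. Surveys **51**, 779 (1996), where the separation property (19) appears.

[15] I. I. Bouw and M. Möller, Ann. of Math. **172**, 139 (2010); F. Yu and K. Zuo, arXiv:1203.6053.

[16] J. S. Athreya and G. Forni, Duke Math. J. **144**, 285 (2008).

[17] J. S. Athreya, Geom. Dedicata **119**, 121 (2006).
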